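\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{strategy}[theorem]{Strategy}
\newcommand{\rr}{\tilde{r}}

\title{Online Ramsey numbers for paths:\\ the off-diagonal asymptotics and a new diagonal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every fixed $k\ge2$ the online Ramsey number for the paths $P_k$ and $P_n$ satisfies
$\rr(P_k,P_n)=\min\{\frac{2k-1}{k+1},\frac53\}\,n+O(1)$, settling the four remaining cases $5\le k\le8$.
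We also show that $\rr(P_k,P_n)\ge\max\{\frac53n+\frac23k,\frac32n+k\}-O(\sqrt k)$ for all $k\ge8$.
This raises the coefficient of $k$ in a bound of Mond and Portier from $\frac19$ to $\frac23$, and the lower bound for $\rr(P_n,P_n)$ from $2n-3$ to $(\frac52-o(1))n$.
\end{abstract}

\section{Introduction}

Online Ramsey numbers go back to Beck~\cite{beck93} and to Kurek and Ruci\'nski~\cite{KR}.
Given graphs $G$ and $H$, two players, Builder and Painter, play on the vertex set $\mathbb N$.
In every round Builder draws a new edge and Painter colours it red or blue, and they stop once the board contains a red $G$ or a blue $H$.
The online Ramsey number $\rr(G,H)$ is the least number of rounds within which Builder can force this to happen, and $\rr(G)$ stands for $\rr(G,G)$.

Much of the work on these numbers concerns paths.
Grytczuk, Kierstead and Pra\l at~\cite{GKP} proved that $k+n-3\le\rr(P_k,P_n)\le2k+2n-7$, and to our knowledge neither bound has been improved for $k=n$ (see~\cite{BC}).
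More is known when $k$ is small.
Cyman, Dzido, Lapinskas and Lo~\cite{CDLL} showed that $\rr(P_3,P_n)=\lceil 5(n-1)/4\rceil$.
Their lower bound for $k=4$ was matched by Bednarska-Bzd\k{e}ga~\cite{BB} and by Zhang and Zhang~\cite{ZZ}, so that $\rr(P_4,P_n)=\frac75n+O(1)$.
For $k\ge5$ it was shown in~\cite{CDLL} that $\rr(P_k,P_n)\ge\frac32n+\frac k2-\frac72$, which led to the following conjecture.

\begin{conjecture}[\cite{CDLL}]\label{conj}
If $k\ge5$ is fixed, then $\rr(P_k,P_n)/n\to\frac32$ as $n\to\infty$.
\end{conjecture}

Bednarska-Bzd\k{e}ga~\cite{BB} proved that $\rr(P_k,P_n)\le\frac53n+12k$.
Mond and Portier~\cite{MP} then refuted Conjecture~\ref{conj} by showing that
\begin{equation}\label{eq:MP}
\rr(P_k,P_n)\ge\tfrac53n+\tfrac k9-4\qquad\text{for }k\ge10,
\end{equation}
and they left open the cases $5\le k\le9$ and $k=\Theta(n)$.
Adamska and Adamski~\cite{AA} showed that $\lim_n\rr(P_k,P_n)/n$ exists for every $k$ (see also Beilis and Curbelo~\cite{BC}), that it is at least $\frac85$ for $k=7$ and at least $\frac{18}{11}$ for $k=8$, and that it equals $\frac53$ for $k=9$.
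The limit remained unknown for $5\le k\le8$, with no upper bound better than $\frac53$.

Our main result determines it for every $k$. Write
\[
\lambda_k=\min\left\{\frac{2k-1}{k+1},\ \frac53\right\},\qquad\text{so that}\qquad
\lambda_5=\frac32,\quad\lambda_6=\frac{11}7,\quad\lambda_7=\frac{13}8,\quad\lambda_8=\frac53 .
\]

\begin{theorem}\label{thm:main}
For all $k,n\ge2$ we have $\rr(P_k,P_n)=\lambda_kn+O(k)$, with an absolute implied constant.
\end{theorem}

Thus Conjecture~\ref{conj} is true for $k=5$ and for no other $k$, and the limit equals $\frac53$ if and only if $k\ge8$.
Our second result improves the dependence on $k$ in~\eqref{eq:MP}.

\begin{theorem}\label{thm:linear}
For all $k\ge8$ and $n\ge2$ we have
\[
\rr(P_k,P_n)\ge\max\left\{\frac53n+\frac23k,\ \frac32n+k\right\}-5\sqrt k-14 .
\]
\end{theorem}

Taking $k=n$ gives the following.

\begin{corollary}\label{cor:diag}
We have $\rr(P_n)\ge\frac52n-O(\sqrt n)$.
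\end{corollary}

\subsection{Notation}
The path $P_\ell$ has $\ell$ vertices.
A \emph{red component} is a component of the graph of red edges on $\mathbb N$, possibly a single vertex, and similarly for blue.
The \emph{capacity} $c(v)$ of a vertex $v$ is $2$, $1$ or $0$ according as its blue degree is $0$, $1$ or at least $2$.
We call $v$ \emph{live} if $c(v)>0$ and \emph{dead} otherwise, and we write $c(S)=\sum_{v\in S}c(v)$.

\section{Proof idea}\label{sec:idea}

We derive Theorem~\ref{thm:main} from two statements, one for each player.

\begin{theorem}\label{thm:painter}
Let $k\in\{6,7,8\}$, and let $G$ be a graph with $v(G)$ vertices, of which none is isolated and $v_1(G)$ have degree one. Then $\rr(P_k,G)\ge\lambda_kv(G)-v_1(G)$.
\end{theorem}

\begin{theorem}\label{thm:builder}
For $k\in\{5,6,7\}$ we have $\rr(P_k,P_n)\le\lambda_kn+O(1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorems~\ref{thm:painter} and~\ref{thm:builder}]
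The case $k=2$ is trivial, and the cases $k=3,4$ were quoted above.
The lower bound comes from~\cite{CDLL} for $k=5$, and from Theorem~\ref{thm:painter} and monotonicity in $k$ for $k\ge6$.
The upper bound is Theorem~\ref{thm:builder} for $5\le k\le7$, and the bound $\frac53n+12k$ of~\cite{BB} for $k\ge8$.
\end{proof}

\begin{remark}
By~\cite[Lemma 2.2]{MP}, $\rr(P_k,H)\ge\rr(P_m,H)+\lfloor\frac{k-1}{m-1}\rfloor-1$ for $k\ge m$.
With $m=8$, Theorem~\ref{thm:painter} therefore gives $\rr(P_k,P_n)\ge\frac53n+\frac k7-4$ for all $k\ge8$.
This improves~\eqref{eq:MP} also for those $k$ where the error term of Theorem~\ref{thm:linear} dominates.
\end{remark}

Painter's strategy is built on that of Mond and Portier~\cite{MP}, from whom we take both the division of red components into central, outer and terminal vertices and the analysis by a potential function.
The form of Theorem~\ref{thm:painter}, and the device of postponing the choice of the centre of a red $P_3$, come from~\cite{AA}.
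The new point concerns components consisting of one red edge.
In~\cite{MP,AA} the potential of such a component is a sum over its two ends, whereas ours is a non-linear function of its total capacity.
While this capacity is at least three, Painter can afford to colour blue an edge joining it to a central vertex.
Once it is at most two he uses red, and the far end, which becomes terminal, then has capacity at most one.
This matters because a terminal vertex gives Builder a forced blue edge for each unit of its capacity.

For Theorem~\ref{thm:linear}, Painter opens by colouring everything red until the large red components cover almost $k$ vertices.
These vertices form a \emph{core}, inside which red edges do no harm, and other components are attached to it by at most one red edge each.
Builder pays about one round for each core vertex, and can recover little of this later.

To see where $\frac{2k-1}{k+1}$ comes from, consider many red copies of $P_{k-1}$ whose ends have capacity one and whose inner vertices have capacity two.
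Builder joins each end to a vertex of blue degree one, and each neighbour of an end to two new vertices.
He joins the other $k-5$ vertices to their counterparts in other copies.
If all these edges are blue, he has $k+1$ blue edges for every $k-2$ red ones.
The difficulty is that Painter need not allow such paths to be built, and that Builder must balance his stocks of the different red trees which arise instead.
We show that Builder succeeds unless there is a certain system of prices on small red trees, and then we show that no such system exists.

Section~\ref{sec:strategy} describes Painter's strategy, and Section~\ref{sec:potential} proves Theorem~\ref{thm:painter}.
Theorems~\ref{thm:linear} and~\ref{thm:builder} are proved in Sections~\ref{sec:core} and~\ref{sec:builder}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Painter's Strategy}\label{sec:strategy}

Fix $k\in\{6,7,8\}$.
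A vertex is \emph{free} if it meets no red edge.
A \emph{pair} is a red component consisting of one edge. It is \emph{rich} if its total capacity is at least $3$, and \emph{poor} otherwise.
If $x$ lies in a pair, then $x'$ denotes the other vertex of the pair.
Painter labels each vertex of a larger red component as \emph{central}, \emph{outer} or \emph{terminal}.

\begin{strategy}\label{strat}
Let $xy$ be Builder's edge. Painter colours it red if $x$ and $y$ are both live and, up to swapping them, one of the following holds. Otherwise he colours it blue.
\begin{itemize}
\item[A] Both $x$ and $y$ are free.
\item[B] $x$ lies in a pair and $y$ is free. If $k=6$, then $x$ becomes central and $x',y$ become outer. If $k\in\{7,8\}$, all three become central.
\item[C] $x$ lies in a pair and $y$ lies in a poor pair. The central vertices of the path $x'xyy'$ are $x$ if $k=6$, are $x,y$ if $k=7$, and are $x',x,y$ if $k=8$. The others become outer, except that $y'$ becomes terminal if $k=6$.
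\item[D] $x$ is central and $y$ is free. Then $y$ becomes outer.
\item[E] $x$ is central and $y$ lies in a poor pair. Then $y$ becomes outer and $y'$ terminal.
\item[F] $x$ is outer and $y$ is free with $c(y)=1$. Then $y$ becomes terminal.
\end{itemize}
If $k=7$ and move D or E is played when the component of $x$ is a $P_3$, then Painter first relabels as outer one end of this $P_3$ different from $x$.
\end{strategy}

\begin{remark}\label{rem:blue}
Every blue move is of one of the following kinds.
\begin{itemize}
\item[G] One endpoint is dead or terminal.
\item[H] One endpoint is outer, and the other is not a free vertex of capacity one.
\item[I] Each endpoint is central or lies in a rich pair.
\end{itemize}
Indeed, suppose that G fails. If an endpoint is outer, we are in F or H. If not, and an endpoint is free, we are in A, B or D. If not, and an endpoint lies in a poor pair, we are in C or E. What remains is I.
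\end{remark}

\begin{lemma}\label{lem:nored}
Strategy~\ref{strat} never creates a red $P_k$.
\end{lemma}

\begin{proof}
Every red move joins two different components, so the components are trees.
Inspecting the moves, we see that in a component with at least four vertices the central vertices form a path on $k-5$ vertices, every outer vertex has a central neighbour, and every terminal vertex is a leaf with an outer neighbour.
Hence a red path has at most $(k-5)+4$ vertices.
\end{proof}

\section{Potential Function and Main Lemma}\label{sec:potential}

Let $a=\lambda_k-\frac32$, so that $a=\frac1{14},\frac18,\frac16$ for $k=6,7,8$ respectively.
We give each red component $T$ a \emph{discount}
\[
d(T)=\begin{cases}
\frac12+a,\ \frac12,\ 0&\text{if $T$ is a free vertex of capacity $2,1,0$ respectively,}\\[2pt]
a\min\{2,c(T)\}&\text{if $T$ is a pair,}\\[2pt]
-a&\text{if $k=7$ and $T$ is a $P_3$,}\\[2pt]
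-a\,c(T_{\rm out})-\frac12c(T_{\rm ter})&\text{otherwise,}
\end{cases}
\]
where $T_{\rm out}$ and $T_{\rm ter}$ are the sets of outer and terminal vertices of $T$. Our potential function is
\begin{equation}\label{eq:beta}
\beta=\sum_T\Big(\lambda_k|T|-\tfrac12c(T)-d(T)\Big).
\end{equation}
A free vertex of capacity $2,1,0$ contributes $0,\lambda_k-1,\lambda_k$ respectively. In particular the sum is finite, and $\beta=0$ at the start.

\begin{lemma}\label{lem:increment}
Under Strategy~\ref{strat}, each round increases $\beta$ by at most $1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:painter} assuming Lemma~\ref{lem:increment}]
The discount of a component is at most the total discount that its vertices would have if they were free.
So if $D_1$ vertices have blue degree one and $D_2$ have blue degree at least two, then
\begin{equation}\label{eq:final}
\beta\ge(\lambda_k-1)D_1+\lambda_kD_2 .
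\end{equation}
By Lemma~\ref{lem:nored} the game can only end with a blue $G$, and then~\eqref{eq:final} gives $\beta\ge\lambda_kv(G)-v_1(G)$.
By Lemma~\ref{lem:increment}, the number of rounds is at least $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:increment}]
A blue edge increases $\beta$ by the sum of the contributions of its endpoints. These are $0$ for a dead vertex and as follows for a live one.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{free, }c=1&\text{free, }c=2&\text{poor pair}&\text{rich pair}&\text{central}&\text{outer}&\text{terminal}\\\hline
1&\frac12+a&\frac12+a&\frac12&\frac12&\frac12-a&0
\end{array}
\]
The contributions add also when the endpoints lie in the same component, since that component is not a pair.
In each of the cases G, H and I their sum is at most $1$.

A red edge changes no capacity, so the increase $\Delta$ of $\beta$ equals the decrease of the total discount.
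In moves C and E we have $c(y)\ge1$ and $c(y)+c(y')\le2$, so $c(y')\le1$ and $a\,c(y)+\frac12c(y')\le a+\frac12$.
\begin{itemize}
\item[A] The new pair has discount $2a$, so $\Delta\le2(\frac12+a)-2a=1$.
\item[B] The old discounts total at most $\frac12+3a$, and the new one is at least $-4a,-a,0$ for $k=6,7,8$. So $\Delta$ is at most $\frac12+7a$, $\frac12+4a$, $\frac12+3a$ respectively, and each of these equals $1$.
\item[C] The old discounts total at most $4a$, and the new one is at least $-3a-\frac12,-3a,-a$ for $k=6,7,8$. So $\Delta$ is at most $1,\frac78,\frac56$ respectively.
\item[D] Apart from the relabelling, $\Delta\le(\frac12+a)+2a=\frac12+3a\le1$.
\item[E] Apart from the relabelling, $\Delta\le2a+(a+\frac12)=\frac12+3a\le1$.
\item[F] We have $\Delta=\frac12+\frac12=1$.
\end{itemize}
Finally, the relabelling for $k=7$ replaces a discount of $-a$ by one of at least $-2a$, so in that case $\Delta\le\frac12+4a=1$.
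\end{proof}

\section{Painter's Strategy with a Core}\label{sec:core}

In this section we prove Theorem~\ref{thm:linear}. Let $k\ge8$ and $\ell=\lceil\sqrt k\rceil$.

In the \emph{opening}, Painter colours every edge red until the union $Z$ of the red components with more than $\ell$ vertices satisfies $|Z|\ge k-4\ell-8$.
From then on the set $Z$, called the \emph{core}, is fixed.
If $k\le4\ell+8$, then the opening has no rounds and $Z=\emptyset$.
Otherwise $\ell\ge4$, and as one round adds at most $2\ell$ vertices to $Z$, we have
\begin{equation}\label{eq:Z}
|Z|\le k-2\ell-9 .
\end{equation}
In particular the game does not end during the opening.
In both cases $|Z|\ge k-4\sqrt k-12$, and $Z$ consists of at most $\sqrt k$ red components. So the opening has drawn at least $|Z|-\sqrt k$ edges inside $Z$.

A \emph{branch} is a component of the red graph with $Z$ deleted.
We give two continuations for Painter. If $Z=\emptyset$, neither creates a red $P_8$.
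If $Z\ne\emptyset$, both have the following property:
\begin{equation}\label{eq:branch}
\text{each branch sends at most one red edge to $Z$ and has no path on more than $\ell+4$ vertices.}
\end{equation}
A red path meeting $Z$ then visits at most two branches, one at each of its ends.
So every red path has at most $|Z|+2\ell+8<k$ vertices by~\eqref{eq:Z}.
Hence the game can only end with a blue $P_n$, say after $N$ rounds.

\begin{proof}[Proof of the bound with $\frac53n+\frac23k$]
We use Strategy~\ref{strat} with parameter $8$, so $a=\frac16$.
After the opening, in each branch with at least three vertices Painter labels any three vertices central and the rest outer.
He follows Strategy~\ref{strat} for edges disjoint from $Z$.
He colours an edge $xy$ with $x\in Z$ red if both endpoints are live and one of the following holds, and blue otherwise.
\begin{itemize}
\item[J] $y\in Z$.
\item[K] $y$ is free. Then $y$ becomes outer.
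\item[L] $y$ lies in a pair. Then $y$ and $y'$ become outer.
\item[M] $y$ is central. Then all three central vertices of its branch become outer.
\end{itemize}
Once a branch is joined to $Z$ it has only outer and terminal vertices, so the only red move that can involve it is F. In particular it is not joined to $Z$ again.
When a branch first receives labels it has at most $\max\{\ell,4\}$ vertices, and later moves only hang trees of depth at most two from these.
This gives~\eqref{eq:branch}. If $Z=\emptyset$, then Lemma~\ref{lem:nored} applies.

Define $\beta$ by~\eqref{eq:beta}, where $T$ now runs over the branches and the single vertices of $Z$.
A vertex $v\in Z$ has discount $a\,c(v)$, and every labelled branch, whatever its size, has discount $-a\,c(T_{\rm out})-\frac12c(T_{\rm ter})$.
Inequality~\eqref{eq:final} still holds, and so does the proof of Lemma~\ref{lem:increment} for edges disjoint from $Z$.
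Moves J, K, L and M increase $\beta$ by at most $0$, $\frac12+3a$, $2a+4a$ and $6a$ respectively, and each of these is at most $1$.
A live core vertex contributes $\frac12+a$ to a blue edge, and the other endpoint of that edge is dead, outer or terminal.
A dead core vertex contributes $0$.
So every round after the opening increases $\beta$ by at most $1$.

At the end of the opening all capacities equal $2$.
A branch with $m$ vertices then contributes $m-1$ to $\beta$. This is immediate for $m\le2$, and for $m\ge3$ the contribution is $\frac23m+\frac13(m-3)$.
Such a branch has at least $m-1$ edges.
The core contributes $\frac13|Z|$.
So the length of the opening exceeds the value of $\beta$ at its end by at least $\frac23|Z|-\sqrt k$. By~\eqref{eq:final},
\[
N\ge\tfrac53n-2+\tfrac23|Z|-\sqrt k\ge\tfrac53n+\tfrac23k-5\sqrt k-14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bound with $\frac32n+k$]
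Now there are no pairs or terminal vertices.
After the opening, in each branch with at least two vertices Painter labels any two vertices central and the rest outer. Let
\[
\beta'=\sum_v\Big(\tfrac32-\omega(v)c(v)\Big),\qquad
\omega(v)=\begin{cases}3/4&\text{if $v$ is free or in $Z$,}\\1/2&\text{if $v$ is central,}\\1/4&\text{if $v$ is outer.}\end{cases}
\]
Painter colours an edge blue if an endpoint is dead or outer, or if both endpoints are central. This increases $\beta'$ by at most $1$.
He colours all other edges red, and updates the labels as follows.
\begin{itemize}
\item Two free endpoints both become central, and $\beta'$ grows by at most $4\cdot\frac14$.
\item A free vertex joined to a central or core vertex becomes outer, and $\beta'$ grows by at most $2\cdot\frac12$.
\item If a central vertex is joined to the core, then both central vertices of its branch become outer, and $\beta'$ grows by at most $4\cdot\frac14$.
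\item An edge inside the core changes nothing.
\end{itemize}
A branch joined to $Z$ has only outer vertices and receives no further red edge, and branches grow only by leaves at central vertices.
So~\eqref{eq:branch} holds, and if $Z=\emptyset$ there is no red $P_5$.

At the end of the opening the core contributes $0$ to $\beta'$, and a branch with $m$ vertices contributes $m-1$.
A blue $P_n$ forces $\beta'\ge\frac32(n-2)+2\cdot\frac34$. Therefore
\[
N\ge\tfrac32n-\tfrac32+|Z|-\sqrt k\ge\tfrac32n+k-5\sqrt k-14.\qedhere
\]
\end{proof}

\section{Builder's Strategy}\label{sec:builder}

Fix $k\in\{5,6,7\}$.
A \emph{piece} is a $P_k$-free tree on at most $8$ vertices, each of which carries a label in $\{0,1,2\}$.
It stands for a red tree, with the labels recording capacities, and in this section a vertex is live if its label is positive.
Up to isomorphism there are finitely many types of pieces.
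We write a path as the word of its labels, so $[2]$ is a new vertex and $[021]$ is a $P_3$.
For live vertices $x$ of $T$ and $y$ of $U$, let $T^x$ be $T$ with the label of $x$ lowered by one, and let $T*U$ be the tree obtained from disjoint copies of $T$ and $U$ by adding the edge $xy$.

Builder uses two kinds of \emph{operations}.
\begin{itemize}
\item A \emph{trim} deletes from a piece a vertex of label $0$ and degree at most one.
\item A \emph{query} draws the edge $xy$ between two pieces $T$ and $U$, possibly of the same type. It is allowed if $T*U$ is a piece or contains $P_k$. Its blue outcome replaces $T,U$ by $T^x,U^y$. Its red outcome, which we consider only if $T*U$ is a piece, replaces them by $T*U$.
\end{itemize}
An \emph{obstruction} is a real function $\delta$ on types of pieces, with $\delta[2]=k-2$ and $\delta(\emptyset)=0$, such that $\delta(T)<\delta(T-v)$ for every trim, and
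\begin{equation}\label{eq:Q}
\delta(T)+\delta(U)<\max\big\{\delta(T^x)+\delta(U^y),\ k+1+\delta(T*U)\big\}
\end{equation}
for every allowed query. The second term is omitted if $T*U$ contains $P_k$.

\begin{lemma}\label{lem:noobs}
For $k\in\{5,6,7\}$ there is no obstruction.
\end{lemma}

We turn this into a strategy by the method of Blackwell~\cite{Bl}.
To keep the error bounded we use the perceptron cycling theorem~\cite{BL,MiPa}, which serves a similar purpose in~\cite{GCMW}.

\begin{theorem}[Block and Levin~\cite{BL}]\label{thm:PCT}
For every finite set $F\subset\mathbb R^d$ there is a constant $M$ such that if $w_0=0$ and $w_{t+1}=w_t+u_t$, where $u_t\in F$ and $\langle w_t,u_t\rangle\le0$ for all $t$, then $\|w_t\|\le M$ for all $t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:builder} assuming Lemma~\ref{lem:noobs}]
We use vectors with one coordinate for each type $T\ne[2]$ and one further coordinate $\circ$.
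To each outcome of an operation we assign a vector $u$.
Here $u_T$ is the net change in the number of pieces of type $T$, and $u_\circ$ is $k-2$ times the net change in the number of pieces $[2]$, plus $k+1$ if the outcome is red.
Let $F$ consist of these vectors and the unit vector $e_\circ$, and let $M$ be an integer given by Theorem~\ref{thm:PCT}.

Builder keeps the sum $w$ of the vectors of all his steps so far.
If $w_\circ\le0$, he takes an \emph{idle} step, which only adds $e_\circ$ to $w$.
If $w_\circ>0$, he sets $\delta(T)=w_T/w_\circ$ for $T\ne[2]$, and $\delta[2]=k-2$.
As $\delta$ is not an obstruction, some operation satisfies $\langle w,u\rangle\le0$ for each of its outcomes $u$, and he performs it.
By Theorem~\ref{thm:PCT}, $\|w\|\le M$ throughout.

We check that he can perform it.
Builder starts with $M+3$ \emph{imaginary} pieces of each type other than $[2]$, so he always holds at least three pieces of each such type.
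When he needs a piece $[2]$ he takes a new vertex of the board, and when a trim produces one he sets it aside for good.
A query involving an imaginary piece is not played on the board, and Builder declares its outcome blue.
Each such query lowers an imaginary label, so there are $O(1)$ of them, and all other pieces are genuine red trees.
The blue degree of a real vertex is at most $2$ minus its label, so the blue component of a live vertex $x$ has at most one other live vertex.
Having chosen the piece containing $x$, Builder can therefore choose a different piece of the second type in which $y$ lies outside the blue component of $x$.
The edge $xy$ is then new, since live vertices joined by a red edge lie in the same piece, and the blue graph remains a union of disjoint paths.
If Painter creates a red $P_k$, then Builder has won, so assume that this does not happen.

Let $m$ be the number of real vertices that have been taken and not set aside, $R$ the number of red edges, and $I$ the number of idle steps.
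As $w_\circ$ is bounded,
\[
(k+1)R+I=(k-2)m+O(1).
\]
There are at most $m$ blue edges and at most $m+O(1)$ trims.
So the number of steps is $O(m+1)$, and $m$ tends to infinity, changing by at most two in each step.
The number of rounds played is at most $m+R\le\lambda_km+O(1)$.
Builder holds $O(1)$ pieces and has made $O(1)$ imaginary queries, so all but $O(1)$ of the $m$ vertices have blue degree two.
Thus they are covered by $O(1)$ disjoint blue paths.

It remains to join these paths, which is standard (see, e.g.,~\cite{BC}).
Builder ignores any path with fewer than $k$ vertices.
Given two longer paths, he draws all missing edges between their last $k$ vertices.
Unless there is a red $P_k$, one of these edges is blue, and it joins the paths at a loss of fewer than $2k$ vertices.
After $O(1)$ such joins he has a blue path on $m-O(1)$ vertices.
Stopping the first stage at a suitable $m=n+O(1)$ completes the proof.
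\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noobs}]
Suppose that $\delta$ is an obstruction. Put $b=\delta[1]$ and $a=k-2-b$; this $a$ is not the constant of Section~\ref{sec:potential}.
We use trims without comment. For instance $\delta[020]\le\delta[02]\le k-2$, and $\delta\le0$ on pieces with no live vertex.
Let $T+j$ denote $T$ with a new leaf of label $j$ attached at a live vertex $x$.
Taking $U=[2]$, $U=[1]$ and $U=T$ in~\eqref{eq:Q} gives
\begin{align}
\delta(T)&<\max\{\delta(T^x)-a,\ \delta(T+2)+3\},\label{eq:F}\\
\delta(T)&<\max\{\delta(T^x)-b,\ \delta(T+1)+3+a\},\label{eq:L}\\
\delta(T)&<\max\{\delta(T^x),\ \tfrac12(k+1+\delta(T*T))\},\label{eq:J}
\end{align}
whenever the query is allowed. As before, the second term is omitted if its tree contains $P_k$.

The first claim corresponds to the two tasks in Builder's strategy from~\cite{BB}, namely merging blue paths and creating them.

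\begin{claim}\label{cl:a}
We have $\frac{k-5}2\le a\le\frac32$. In particular $0\le a\le\frac32\le b$.
\end{claim}

\begin{proof}
The lower bound is equivalent to $b\le3+a$.
Let $Q_j$ be the path on $j$ vertices with all labels $1$, and choose $0\le j\le k-1$ maximising $g(j)=\delta(Q_j)+(3+a)j$.
As $g(1)=k+1>g(0)$, we have $j\ge1$.
Apply~\eqref{eq:L} at an end of $Q_j$.
The second term would give $g(j)<g(j+1)$, so the first gives $g(j)<g(j-1)+3+a-b$. Hence $b<3+a$.

For the upper bound, consider the paths $Q$ on at most $k-1$ vertices with labels in $\{1,2\}$, including the empty path.
Choose one maximising $g'(Q)=\delta(Q)+3|Q|-a\,n_1(Q)$, where $n_1(Q)$ counts the labels $1$.
It is non-empty, since $g'([2])>0$.
Apply~\eqref{eq:F} at an end $x$.
The second term would give $g'(Q)<g'(Q+2)$, and if $x$ has label $2$ then the first would give $g'(Q)<g'(Q^x)$.
So $x$ has label $1$ and $g'(Q)<g'(Q-x)+3-2a$. Hence $a<\frac32$.
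\end{proof}

Let $\tau=\max\{a,\frac12\delta[02]\}$. As $\delta[02]\le a+b$, we have $a\le\tau\le b$.
The \emph{height} $h(x)$ of a vertex $x$ of $T$ is the number of vertices on a longest path in $T$ starting at $x$.
For live $x$, its \emph{surplus} is $s(T,x)=\delta(T)-\delta(T^x)$.

\begin{claim}\label{cl:s}
Let $x$ and $y$ be live vertices of pieces $T$ and $U$.
\begin{enumerate}
\item[(i)] If $h(x)+h(y)\ge k$, then $s(T,x)+s(U,y)\le0$. In particular $s(T,x)\le0$ if $h(x)\ge k/2$.
\item[(ii)] If $h(x)=k-1$, then $s(T,x)\le-b$.
\item[(iii)] If $T$ is a path and $h(x)=k-2$, then $s(T,x)\le-\tau$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) is~\eqref{eq:Q}, and (ii) is~\eqref{eq:L}, without the second term.
For (iii), the live vertices of $[02]$ and $[01]$ have height two, and their surpluses add up to at least $\delta[02]$. So $s(T,x)\le-\frac12\delta[02]$ by (i).
Moreover, the new leaf of $T+2$ has height $k-1$. Applying (ii) twice gives $\delta(T+2)+3\le\delta(T)-2b+3\le\delta(T)$.
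So~\eqref{eq:F} gives $s(T,x)\le-a$.
\end{proof}

Lowering the labels of a piece one unit at a time shows that $\delta(T)$ is at most the sum of the surpluses encountered.
We use Claim~\ref{cl:s} to bound $\delta$ in this way.

To \emph{treat} an end of a path means to apply~\eqref{eq:L} there repeatedly, always passing to the term which attains the maximum.
We stop when a leaf is added, and the end is \emph{extended}, or when its label reaches $0$, and the end is \emph{exhausted}.
Let $k\in\{6,7\}$, and treat both ends of a path $Q$ on $k-3$ vertices whose ends have positive labels $x$ and $w$.
If both are extended, then
\begin{equation}\label{eq:both}
\delta(Q)\le2(3+a)-2b-(x+w)\tau .
\end{equation}
Indeed, each new leaf has height $k-1$. Each of the $x+w$ units at the old ends contributes either $-b\le-\tau$ during the treatment or at most $-\tau$ after it. All other vertices have height at least $k/2$.

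We now show that
\begin{equation}\label{eq:goal}
\delta[22]\le k-5 .
\end{equation}
This finishes the proof, because~\eqref{eq:Q} with $T=U=[2]$ then reads $2(k-2)<\max\{2b,2k-4\}$, whereas $b\le k-2$.

\medskip\noindent\textbf{Case $k=5$.}
Here $a+b=3$, and Claim~\ref{cl:s} gives $\delta[xyzw]\le-(x+w)b-(y+z)a$.
So $6+\delta(Q)\le0$ for each $Q\in\{[2222],[1221],[1111],[2210]\}$.
Suppose that $\delta[22]>0$.
Three applications of~\eqref{eq:J} give $\delta[22]<\delta[12]<\delta[11]<\delta[01]$.
But now~\eqref{eq:Q} gives $\delta[22]+\delta[01]<\max\{\delta[12],0\}<\delta[01]$, a contradiction.

\medskip\noindent\textbf{Case $k=6$.}
Here $b=4-a$ and $\frac12\le a\le\frac32$. For $y\in\{1,2\}$ we have
\[
\delta[2y2]\le\gamma,\qquad\text{where }\gamma=\max\{4a-2-4\tau,\ 2a-5\}\le-2 .
\]
To see this, treat both ends.
If both are extended, use~\eqref{eq:both}.
If exactly one is, we reach some $[1xy0]$, on which $\delta\le-\tau$, and obtain the bound $3+a-2b-\tau\le2a-5$.
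If neither is, we obtain $\delta[0y0]-4b\le4-4b\le2a-5$.

Applying~\eqref{eq:F} at most twice at one end of $[22]$ gives $\delta[22]\le\max\{3+\gamma,\delta[02]-2a\}$.
So if~\eqref{eq:goal} fails, then $\delta[02]>1+2a$. Consequently $\tau>a+\frac12$ and $\gamma=2a-5$.
Now apply~\eqref{eq:F} repeatedly at the live vertex of $[02]$, until two leaves have been added or its label is $0$.
According as two, one or no leaves are added, we bound $\delta[02]$ by
\[
6+\gamma=1+2a,\qquad 3-2a+\delta[002]\le3-2a,\qquad\text{or}\qquad-2a .
\]
Each of these is at most $1+2a$, a contradiction.

\medskip\noindent\textbf{Case $k=7$.}
Here $b=5-a$ and $1\le a\le\frac32$. We start with two observations.
First, by Claim~\ref{cl:s}(i), $\delta(T)\le0$ if all live vertices of $T$ have height at least $3$, and those of height $3$ carry at most half of the total label.
In particular $\delta[0112]\le0$, and $\delta[0xyz0]\le0$ for $x,y,z\in\{1,2\}$.
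Second, $\delta[0yz0]\le4$ for all $y,z$.
This follows from~\eqref{eq:J} by induction on $y+z$, since $T*T$ is then a piece whose live vertices all have height at least $4$.

Next we show that for all $x,y,z,w\in\{1,2\}$,
\begin{equation}\label{eq:four}
\delta[2yz2]\le-4,\qquad\delta[2y21]\le a-4,\qquad\delta[xyzw]\le\max\{4a-4-2\tau,\ a-4\}\le2a-4 .
\end{equation}
Treat both ends of $[xyzw]$.
If both are extended, then~\eqref{eq:both} gives the bound $4a-4-(x+w)\tau$.
If both are exhausted, we get $4-(x+w)b$, which is at most $a-4$, and at most $-4$ if $x=w=2$.
If only the end $w$ is exhausted, we get at most $3+a-wb+\delta[1x'yz0]$ for some $x'\in\{1,2\}$. By~\eqref{eq:L} at the left end,
\[
\delta[1x'yz0]\le\max\{\delta[0x'yz0]-b,\ \delta[11x'yz0]+3+a\}\le\max\{-b,\ 2a-2-(1+z)\tau\}.
\]
The resulting bound is at most $3a-9\le-4$ if $w=2$.
If $w=1$, it is $\max\{3a-7,\ 4a-4-(1+z)\tau\}$, and $3a-7\le a-4$.
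The case in which only $x$ is exhausted is symmetric.
As $\tau\ge a$, these bounds imply~\eqref{eq:four}.

Applying~\eqref{eq:F} at the second vertex of $[0212]$, and then at the last vertex of $[021]$, gives
\[
\delta[0212]\le\max\{\delta[0112]-a,\ \delta[2212]+3\}\le-1,\qquad\delta[021]\le\max\{\delta[02]-a,\ 2\}\le b .
\]
We deduce that $\delta[121]\le2a-1$.
If $\delta[02]\le4a-1$, then~\eqref{eq:F} gives
\[
\delta[121]\le\max\{\delta[021]-a,\ \delta[2121]+3\}\le\max\{2a-1,\ 2-a,\ a-1\}=2a-1 .
\]
Otherwise $2\tau>4a-1\ge3a$. Then $\delta[1211]\le a-4$ by~\eqref{eq:four}, and~\eqref{eq:L} gives
\[
\delta[121]\le\max\{\delta[021]-b,\ \delta[1211]+3+a\}\le2a-1 .
\]
Each row of the following table is now one application of~\eqref{eq:F} at an end $x$ of $T$.
\[
\begin{array}{c|cc|cc|c}
T&T^x&\delta(T^x)\le&T+2&\delta(T+2)\le&\delta(T)\le\\\hline
{[011]}&[010]&5-a&[0112]&0&3\\
{[111]}&[011]&3&[2111]&2a-4&3a-1\\
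{[211]}&[111]&3a-1&[2211]&2a-4&2a-1\\
{[221]}&[121]&2a-1&[2221]&a-4&a-1\\
{[222]}&[221]&a-1&[2222]&-4&-1\\
{[11]}&[01]&5-a&[211]&2a-1&2a+2\\
{[21]}&[11]&2a+2&[221]&a-1&a+2\\
{[22]}&[21]&a+2&[222]&-1&2
\end{array}
\]
The last row is~\eqref{eq:goal}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} gives $\rr(P_k,P_n)=(\lambda_k+o(1))n$ throughout the range $2\le k=o(n)$.
Beilis and Curbelo~\cite{BC} showed that $\rr(P_k,P_n)\le\rr(P_k,C_n)\le\rr(P_k,P_n)+6k$ for $n>k^2$.
So we also have $\rr(P_k,C_n)=\lambda_kn+O(1)$ for every fixed $k\ge2$.
Our proof of Theorem~\ref{thm:builder} gives no explicit additive constant, and exact formulas for $k\ge5$ remain to be found.

We have not determined the asymptotics when $k=\Theta(n)$, and we do not claim that Theorem~\ref{thm:linear} is sharp.
For large $k$, the coefficient of $k$ in the second-order term now lies between $\frac23$ and $12$, and on the diagonal we have $(\frac52-o(1))n\le\rr(P_n)\le4n-7$.
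It would be interesting to know whether $\rr(P_k,P_n)\ge\frac53n+k-o(k)$ for large $k$, which would unify the two bounds of Theorem~\ref{thm:linear}, and whether Builder can improve on the constant $4$.

\end{document}
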